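# Hyperbolic Billiards with an Arbitrary Focusing Wall on Riemannian Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth arc of positive geodesic curvature, on any Riemannian surface, is a wall of a billiard table with almost everywhere positive Lyapunov exponent. There is no condition on the length of the arc, on the variation of its curvature, or on the metric. The proof uses an extension of the hyperbolicity criterion of Gutkin, Smilansky and Gutkin. We also confirm their conjecture that the Bunimovich–Donnay theory carries over to the sphere and the hyperbolic plane, and we construct convex hyperbolic tables on every surface.

## 1. Introduction

A billiard is called hyperbolic if its Lyapunov exponent is positive almost everywhere. Dispersing walls favor hyperbolicity, while focusing walls may either create or destroy it. It is therefore a basic problem to decide which focusing arcs can bound a hyperbolic billiard.

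In the plane, Wojtkowski [Wo2] and Markarian [Ma] gave sufficient conditions in the form of differential inequalities for the curvature. Bunimovich [Bu] and Donnay [Do] found the larger class of absolutely focusing arcs, which contains all sufficiently short convex arcs. Bunimovich and Grigo [BG1, BG2] showed that arcs outside this class can produce stable periodic orbits, however far apart the walls are placed. Several hyperbolic tables violate the classical rules for placing the walls: tables with nearly flat walls [BL], tracks [BD], and asymmetric lemons [BZZ, FH]. Their focusing walls, however, are circular.

Less is known on curved surfaces. Dispersing billiards were treated in [KSS, Ko]. For constant curvature, Gutkin, Smilansky and Gutkin [GSG] extended Wojtkowski's criterion; see [Gu] for the magnetic case. Their criterion tests each free flight separately. As their Appendix shows, it forces $(\kappa^{-1})''\le 0$ on a focusing wall of geodesic curvature $\kappa$. On the hyperbolic plane their design principles also require $\kappa\ge1$. They conjectured that the results of Bunimovich and Donnay extend to constant curvature.

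We first extend the criterion. Let $Q$ be a table on a smooth surface $M$. Let $\phi:V\to V$ be the billiard map, $\mu$ its invariant probability measure, and $\lambda$ its Lyapunov exponent. A tangent vector to $V$ is described by the values $(y,y')$ of a Jacobi field just after the reflection.

A *marking* consists of a measurable set $A\subset V$ and measurable functions $g:A\to\mathbf R$ and $\iota:A\to\{\pm1\}$. At points of $A$ we use the coordinates $(y,p)$, where $p=-\iota(y'+gy)$. Let
$$B(v)=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad |ad-bc|=1,$$
be the differential, in these coordinates, of the first return map to $A$.

**Definition 1.** A point $v\in A$ is *B-unstable* if $B(v)$ or $-B(v)$ has nonnegative entries. It is *strictly B-unstable* if, in addition, no entry vanishes.

**Theorem 1.** *Suppose that, for some marking, almost every point of $A$ is B-unstable and almost every orbit in $V$ contains a strictly B-unstable point. Then the billiard is hyperbolic, and*
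$$\int_V\lambda\,d\mu\ \ge\ \int_A\log\big(\sqrt{ad}+\sqrt{bc}\big)\,d\mu. \tag{1.1}$$

The main theorem of [GSG] is a special case, with constant curvature and $A=V$ (see Section 2). Theorem 1 itself is a direct application of Wojtkowski's method [Wo1, Wo2]. Our principal result is that it admits every focusing wall.

**Theorem 2 (Main Theorem).** *Let $\Gamma$ be a compact embedded $C^\infty$ arc of positive geodesic curvature on a $C^\infty$ Riemannian surface. Every neighborhood of $\Gamma$ contains a simply connected hyperbolic table which has $\Gamma$ as a focusing wall and whose other walls, finite in number, are dispersing. The table remains hyperbolic under all sufficiently $C^\infty$-small perturbations of the metric.*

To our knowledge this is new even in the Euclidean plane, where it applies, for instance, to any ellipse with an arbitrarily short piece removed. Some piece must be removed: by Lazutkin's theorem [La], a closed smooth oval cannot be a focusing wall of a hyperbolic planar table.

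The table is a thin channel between $\Gamma$ and a corrugated wall, which follows a slightly tilted approximate caustic. This wall cuts off the long steep flights, so the theorem does not conflict with [BG1].

We borrow several ideas. Controlling grazing beams in Lazutkin's coordinates is due to Donnay [Do]. Channels between concentric circles appear in [BD], and caustics of open arcs are studied in [Gl]. Small scatterers were used as point sources by Foltin [Fo] and Chen [Ch] to obtain positive topological entropy. The new ingredient is the tilt. It is chosen so that no trajectory reflected by $\Gamma$ has conjugate endpoints on the other walls. We do not address ergodicity.

Section 2 recalls geometric optics, and Section 3 studies grazing trajectories. Theorems 1 and 2 are proved in Section 4. Section 5 proves the conjecture of [GSG] (Theorem 3) and constructs convex hyperbolic tables on every surface (Theorem 4). The Appendix derives the normal form used in Section 3.

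## 2. Geometric optics and billiards on Riemannian surfaces

A *table* is a compact connected domain bounded by disjoint simple closed curves, which consist of finitely many $C^\infty$ arcs, the *walls*. A wall is focusing, flat or dispersing according as $\kappa>0$, $\kappa\equiv0$ or $\kappa<0$. The coordinates on $V$ are the arclength $l$ and the angle $\theta\in(0,\pi)$ with the wall. The measure $\mu$ is proportional to $\sin\theta\,dl\,d\theta$. We discard the null set of orbits that are not defined for all time, and we put $k=\kappa/\sin\theta$.

Between reflections a Jacobi field satisfies $y''+Ky=0$, where $K$ is the Gaussian curvature. With the usual sign convention, a reflection sends $(y,y')$ to $(y,y'-2ky)$; see [Ko]. A *beam* is a nonzero Jacobi field up to a factor. Its curvature $\chi=-y'/y\in\mathbf R\cup\{\infty\}$ obeys
$$\chi'=\chi^2+K\quad\text{in flight},\qquad \chi_+=\chi_-+2k\quad\text{at a reflection}. \tag{2.1}$$
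A beam *focuses* where $y=0$. Two points of a trajectory are *conjugate* if some beam focuses at both.

By (2.1), on a compact part of $M$ there is $t_0>0$ with the following properties for free flights.

**(F1)** A beam starting with $\chi\in[-\infty,-1]$ has $-\infty<\chi<0$ at all times $0<t\le t_0$.

**(F2)** At distance $0<t\le t_0$ from a focusing point, $1/(2t)\le|\chi|\le2/t$. The sign of $\chi$ is positive before that point and negative after it. Conversely, a beam with large $|\chi|$ focuses within distance $2/|\chi|$, ahead or behind.

For a flight of length $s$ followed by a reflection at angle $\theta$, the matrix acting on $(y,y')$ has norm at most $Ce^{Cs}/\sin\theta$. Both $s$ and $\log\sin\theta$ are $\mu$-integrable, so $\lambda$ exists almost everywhere. Since $y=\pm\sin\theta\,dl$ and $y'=\pm(d\theta+\kappa\,dl)$, the coordinates $(dl,d\theta)$ give the same exponent.

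For a marking, the cone $yp\ge0$ is the interval
$$W(v)=[g,+\infty]\ \text{ if }\iota=1,\qquad W(v)=[-\infty,g]\ \text{ if }\iota=-1$$
of values of $\chi$. Thus $v$ is B-unstable exactly when the first return map sends $W(v)$ into the next cone. It is strictly B-unstable when the image lies in the interior of that cone.

The cones of [GSG] correspond to $A=V$ and $g=k$, with $\iota=1$ exactly when $k>0$ (on $\mathbf H^2$, when $k\ge1$). Their Lemma 2 states that their (strict) B-instability implies (strict) inclusion of these cones. Hence Theorem 1 contains their main theorem.

Moreover, running forth and back along a segment with matrix $B$ gives a matrix of trace $\pm2(ad+bc)$. The integrand in (1.1) is therefore the exponent, per leg, of this generalized two-periodic trajectory. Whenever Pesin's entropy formula holds [KS], (1.1) extends the entropy estimate of [GSG].

## 3. Grazing trajectories

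Let $\Gamma$ be a focusing arc, and extend it to a slightly longer focusing arc $\tilde\Gamma$. Let $z$ be the signed distance to $\tilde\Gamma$, positive on the side of the table. Along a unit speed geodesic,
$$\ddot z=-\hat\kappa\,(1-\dot z^2), \tag{3.1}$$
where $\hat\kappa>0$ is the curvature of the level curve of $z$.

We consider short chords of $\tilde\Gamma$ directed "to the right", that is, toward increasing $l$. The other direction is symmetric. Let $T$ send a chord to the reflected chord.

**Lemma 1.** *There is a parameter $\xi$ on $\tilde\Gamma$, with $\Gamma=\{0\le\xi\le L\}$, and there are coordinates $(m,Y)$ on short chords with the following properties. The coordinate $m$ is the $\xi$-midpoint of the chord, $Y$ is comparable to $\theta$, and*
$$T(m,Y)=\big(m+Y+Y^2f_1,\ Y+Y^4f_2\big). \tag{3.2}$$
*Extend $\xi$ to be constant along the normals to $\tilde\Gamma$. For $|\xi-m|$ less than a fixed constant, the geodesic containing the chord is the graph*
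$$z=Z(\xi;m,Y)=P(\xi,m,Y)\Big(\frac{\ell^2}{4}-(\xi-m)^2\Big),\qquad \ell=Y+Y^2f_3. \tag{3.3}$$
*The functions $f_i(m,Y)$ and $P>0$ are smooth up to $Y=0$.*

The proof is in the Appendix. All these objects depend continuously on the metric in the $C^\infty$ topology. The estimates below are therefore uniform over nearby metrics.

A *series* is a sequence of $n\ge1$ consecutive reflections in $\Gamma$. If its first angle is small, it determines chords $c_j=T^jc_0=(m_j,Y_j)$, $0\le j\le n$. The chords $c_0$ and $c_n$ lie on the incoming and outgoing geodesics. Put $Y=Y_0$, and write tangent vectors as $(x,\eta)=(dm_j,\,dY_j/Y)$.

**Lemma 2.** *For small $Y$ we have $n=O(1/Y)$, $Y_j=Y+O(Y^3)$, and*
$$DT^j=\begin{pmatrix}1&jY\\0&1\end{pmatrix}+O(jY^2),\qquad 1\le j\le n. \tag{3.4}$$

*Proof.* While $Y/2\le Y_j\le2Y$, each step increases $m$ by at least $Y/4$ and changes $Y_j$ by $O(Y^4)$. Since $m$ is bounded, the first two claims follow.

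By (3.2), each factor $DT$ equals $U+O(Y^2)$, where $U=\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$. The powers $U^j$, $j\le n$, are uniformly bounded. Expanding the product gives
$$\|DT^j-U^j\|\le C\big((1+CY^2)^j-1\big)=O(jY^2).\qquad\square$$

**Lemma 3.** *a) If $Y$ and $|\eta|$ are small enough, the beam given on $c_0$ by the vector $(1,\eta)$ focuses inside $c_n$.*

*b) Fix $C_0$. If $Y$ is small enough, every beam that reaches the first reflection with $|\chi|\le C_0$ focuses in the interior of each of $c_1,\dots,c_n$.*

*Proof.* The Jacobi field of a vector $(x,\eta)$ is $\pm\,\delta Z\cos\vartheta$, where $\delta Z$ is the variation of (3.3) and $\vartheta$ is the angle between the geodesic and the level curves of $z$. On a chord we have $\xi-m=O(Y)$, and so
$$\delta Z=P\big[2(\xi-m)x+\tfrac12Y^2\eta\big]+O(Y^2)\,(|x|+Y|\eta|), \tag{3.5}$$
$$\partial_\xi\delta Z=2Px+O(Y)\,(|x|+Y|\eta|). \tag{3.6}$$
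The ends of a chord are at $\xi-m=\pm Y/2+O(Y^2)$.

a) By (3.4), $x_n=1+O(|\eta|+Y)$ and $\eta_n=O(1)$. Thus $\delta Z=2P(\xi-m_n)x_n+O(Y^2)$ on $c_n$. This has opposite signs at the two ends.

b) At the first reflection $|\partial_\xi\delta Z|\le C|\delta Z|$. By (3.5) and (3.6), $|x|\le CY(|x|+Y|\eta|)$. We may therefore normalize the vector on $c_0$ to be $(O(Y^2),1)$. Then (3.4) gives $x_j=jY(1+O(Y))$ and $\eta_j=1+O(Y)$. Hence on $c_j$
$$\frac{\delta Z}{2Px_j}=\xi-m_j+\frac{Y}{4j}+O(Y^2),$$
which again has opposite signs at the two ends. $\square$

## 4. Proofs of Theorem 1 and Theorem 2

### 4.1 Proof of Theorem 1

Let $f=\log(\sqrt{ad}+\sqrt{bc})$ on $A$, and $f=0$ elsewhere. Since $|ad-bc|=1$, we have $f\ge0$, and $f>0$ at strictly B-unstable points. If $yp\ge0$, then
$$(ay+bp)(cy+dp)=ac\,y^2+bd\,p^2+(ad+bc)\,yp\ \ge\ e^{2f}\,yp.$$
Start at $v\in A$ with $y=p=1$. At each time $n$ with $\phi^nv\in A$ we obtain
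$$\big(1+|g(\phi^nv)|\big)(y^2+y'^2)\ \ge\ yp\ \ge\ \exp\Big(2\sum_{j<n}f(\phi^jv)\Big).$$
By recurrence, $|g(\phi^nv)|$ is bounded along a subsequence of these times. Hence $\lambda(v)\ge f^*(v)$, where $f^*$ is the Birkhoff average of $f$. Both functions are invariant and almost every orbit meets $A$, so the inequality holds almost everywhere in $V$. Integrating it gives (1.1).

On the invariant set $\{f^*=0\}$ the function $f$ vanishes almost everywhere. Almost every orbit meets $\{f>0\}$, so this set is null. $\square$

### 4.2 The channel

We now turn to Theorem 2. We shall choose three small numbers $\delta$, $h$, $\varepsilon$, in this order. The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $h$, unless we say otherwise.

Take $\delta<L/4$ so small that the following hold.

- The rectangle $\Omega=\{-\delta\le\xi\le L+\delta,\ |z|\le\delta\}$ lies in the given neighborhood of $\Gamma$.
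- Every geodesic segment in $\Omega$ is shorter than $t_0/2$. This is possible because (3.1) bounds its length by $O(\sqrt\delta)$.
- For small $Y$ and $|\xi-m|\le2\delta$, formula (3.3) holds and $Z>-\delta/2$.

Put $\sigma=h^{3/2}$, and introduce variables $e$ and $u$ by
$$Y=h(1+\sigma m+e),\qquad \xi-m=hu. \tag{4.1}$$
For chords with $Y=O(h)$, equation (3.2) gives
$$e_j-e_{j+1}=\sigma(m_{j+1}-m_j)+O(Y_j^4/h)=\sigma Y_j\big(1+O(h^{1/2})\big)>0. \tag{4.2}$$
Thus $e$ strictly decreases along a series.

The second wall of the channel will be the envelope of the chords with $e=0$. By (3.3), on bounded sets of $(u,e)$,
$$h^{-2}Z=F(\xi,u,e)=P(\xi,\xi,0)\Big(\frac{(1+e)^2}{4}-u^2\Big)+O(h),$$
and the derivatives of the error are also $O(h)$. On $|u|\le1$ the function $F(\xi,\cdot,0)$ has a unique maximum point $u_0(\xi)=O(h)$, which is nondegenerate. The maximum value $\zeta(\xi)=\frac14P(\xi,\xi,0)+O(h)$ is smooth in $\xi$. Define
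$$\Sigma=\{z=h^2\zeta(\xi),\ -\delta\le\xi\le L+\delta\}.$$

On any fixed bounded range of $u$, the equation $F(\xi,u,e)=\zeta(\xi)$ determines
$$e=\Phi_\xi(u)=\sqrt{1+4u^2}-1+O(h),$$
again with errors $O(h)$ in the derivatives. A point of a chord lies on $\Sigma$ if $e=\Phi_\xi(u)$, above $\Sigma$ if $e>\Phi_\xi(u)$, and below $\Sigma$ otherwise.

Write $\Phi'$ for the derivative in $u$. Both $\Phi_\xi$ and $\Phi'_\xi$ vanish at $u_0(\xi)$, and $\Phi_\xi''$ lies between two positive constants. Together with the formula for $\Phi$, this gives
$$\Phi\ge0,\qquad c\sqrt\Phi\le|\Phi'|\le C\sqrt\Phi,\qquad|\Phi'|\le2-c. \tag{4.3}$$
We need three consequences.

**(C1)** A chord that meets $\Sigma$ has $e\ge0$. A chord with no point above $\Sigma$ has $e\le0$. Indeed, a chord with $e>0$ contains a point where $u=u_0(\xi)$, and that point is above $\Sigma$.

**(C2)** The beam focusing at a point of $\Sigma$ is given by $(dm,de)=(h,-\Phi')$. Indeed, the geodesics through that point form the curve $e=\Phi_\xi((\xi-m)/h)$.

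**(C3)** A chord leaves $\Sigma$ downward with $\Phi'\ge0$ and reaches $\Sigma$ from below with $\Phi'\le0$. Indeed, $\partial_\xi\Phi$ vanishes at $u_0(\xi)$, so it is $O(|\Phi'|)$. The derivative of $\Phi$ along the chord is $h^{-1}\Phi'+\partial_\xi\Phi$, which therefore has the sign of $\Phi'$.

Take the part of $\Omega$ below $\Sigma$, remove the coordinate trapezoid with vertices $(0,0)$, $(L,0)$, $(L-\delta,-\delta)$, $(\delta,-\delta)$, and let $Q_0$ be the closure of what remains. It is a thin channel over $\Gamma$ with a pocket at each end. Let $E_-$ and $E_+$ be its end walls, $\xi=-\delta$ and $\xi=L+\delta$.

### 4.3 Absence of conjugate endpoints

**Proposition 1.** *Let $h$ be small. Let $\gamma\subset Q_0$ be a broken geodesic with both ends on $\Sigma\cup E_-\cup E_+$. Suppose its breaks are $n\ge1$ reflections in $\Gamma$ at nonzero angles; it may touch $\partial Q_0$ elsewhere. Then the ends of $\gamma$ are not conjugate.*

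*Proof.* Fix $C_1$ such that $\Sigma$ lies below $z=C_1h^2/2$. Let $\Lambda$ be a large constant, and let $\theta$ be the angle at the first reflection.

*Steep trajectories: $\sin\theta\ge\Lambda h$.* At distance $t$ from this reflection, in either direction, (3.1) gives $z\ge t\sin\theta-Ct^2$. If $\Lambda$ is large, $z$ stays positive and reaches $C_1h^2$ by the time
$$t_*=\frac{2C_1h^2}{\sin\theta}\le\frac{2C_1\sin\theta}{\Lambda^2}.$$
Hence $n=1$, and both legs are shorter than $t_*$. By (F2), the beam issuing from the initial point leaves $\Gamma$ with
$$\chi\le\frac{2\kappa-\Lambda^2/(4C_1)}{\sin\theta}\le-1.$$
By (F1) it does not focus on the second leg. We now fix $\Lambda$.

*Shallow trajectories: $\sin\theta<\Lambda h$.* Conjugacy is invariant under time reversal, so we may assume that $\gamma$ moves to the right. By Lemma 2 all its chords have $Y=O(h)$, so $e$ and $u$ are bounded on them. The trajectory starts on $E_-$ or $\Sigma$, and it ends on $E_+$ or $\Sigma$. We consider three cases.

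*Case 1: from $E_-$ to $E_+$.* By (F2), the beam issuing from the initial point reaches $\Gamma$ with $|\chi|\le C/\delta$. By Lemma 3b it focuses in $c_n$. The distance from there to $E_+$ lies between $c\delta$ and $t_0$, so the beam does not focus on $E_+$.

*Case 2: from $\Sigma$ to $E_+$.* Here $c_0$ meets $\Sigma$ and $c_1\subset\gamma$. By (C1), $e_0\ge0\ge e_1$. Then (4.2) gives $e_0=O(\sigma h)$, and (4.3) gives $\Phi'=O(h^{5/4})$ at the initial point. By (C2) and (4.1), the beam issuing from this point is
$$(x,\eta)=\big(1,\,O(h^{1/4})\big).$$
By Lemma 3a it focuses in $c_n$, and we conclude as in Case 1.

*Case 3: the trajectory ends on $\Sigma$.* Then $e_n\ge0$, and so $e_{n-1}>0$. By (C1), the chord $c_{n-1}$ is not contained in $\gamma$. Hence $n=1$ and $\gamma$ starts on $\Sigma$.

Let $p_0=\Phi'$ at the initial point and $p_1=-\Phi'$ at the final point. By (C3) and (4.3), both lie in $[0,2-c]$. Also $e_0\ge e_0-e_1\ge\sigma h/2$, so
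$$p_0\ge ch^{5/4}. \tag{4.4}$$
In the coordinates $(m,e)$, equations (3.2) and (4.1) give
$$DT=\begin{pmatrix}1+O(h^2)&h+O(h^2)\\ O(h^3)&1+O(h^2)\end{pmatrix}.$$
The beam issuing from the initial point is $(h,-p_0)$. Its image is
$$\big(h(1-p_0+O(h)),\ -p_0(1+O(h))\big),$$
where (4.4) was used to absorb a term $O(h^4)$ in the second component. The beam focusing at the final point is $(h,p_1)$. The determinant of these two vectors is
$$h\big[p_0+p_1-p_0p_1+O(h)(p_0+p_1)\big].$$
Since $p_0p_1\le(1-c/2)(p_0+p_1)$ and $p_0>0$, it is positive for small $h$. So the two beams are different. $\square$

*Remark.* The tilt is constrained from both sides. Monotonicity in (4.2) uses $\sigma\gg h^2$, and Case 2 uses $\sigma\ll h$.

### 4.4 Proof of Theorem 2

Fix $h$ as in Proposition 1. From now on constants may depend on $h$.

In the coordinate plane $(\xi,z)$, divide each side of $Q_0$ other than $\Gamma$ into pieces of length between $\varepsilon$ and $2\varepsilon$. Replace each piece by the circular arc with the same ends that bulges into $Q_0$ and makes the angle $1/10$ with its chord.

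All interior angles of $Q_0$ in these coordinates are at least $\pi/4$. For small $\varepsilon$ we therefore obtain a simply connected table $Q_\varepsilon\subset\Omega$, whose new walls have $\kappa\le-c/\varepsilon$. The corrugated sides of the trapezoid stay in the region $\Pi=\{0\le\xi\le L,\ z\le0\}$.

A *passage* is a piece of trajectory between consecutive reflections in dispersing walls. A series on $\Gamma$ is either a single steep reflection or is finite by Lemma 2. Hence almost every orbit is a succession of passages.

A passage that meets $\Gamma$ has both ends on the corrugated $\Sigma$ or $E_\pm$. For steep passages this follows from the estimate of $t_*$. A shallow passage moving to the right either meets the corrugated $\Sigma$ on its last chord, or crosses $z=0$ at some $\xi>L$. In the second case it continues to the right in $-\delta/2<z<0$. It thus avoids $\Pi$ and the floor, and it ends on the corrugated $E_+$. The initial end is treated in the same way. Only (3.1) and its consequences are used here, so the statement persists for nearby metrics.

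Call a passage *$R$-regular* if every beam that starts with $|\chi|\ge R$, including $\chi=\infty$, ends with $|\chi|<R$. This property is invariant under time reversal and is preserved when $R$ increases.

**Lemma 4.** *There is $R\ge1$ such that, for all small $\varepsilon$ and all metrics near the given one, every passage in $Q_\varepsilon$ that meets $\Gamma$ is $R$-regular.*

*Proof.* Suppose not. Then there are $\varepsilon_i\to0$, metrics converging to the given one, and passages $\gamma_i$ meeting $\Gamma$ that are not $i$-regular. Let $\theta_i$ be the angle of the first reflection of $\gamma_i$ in $\Gamma$.

Suppose $\sin\theta_i\to0$ along a subsequence. The chords of $\gamma_i$ then stay far below $\Sigma$. Up to time reversal, $\gamma_i$ goes from the corrugated $E_-$ to the corrugated $E_+$. If $R$ is large in terms of $\delta$, then by (F2) a beam starting with $|\chi|\ge R$ reaches $\Gamma$ with $|\chi|\le C/\delta$. By Lemma 3b it focuses in the last chord, and by (F2) it ends with $|\chi|\le C/\delta$. So these passages are $R$-regular for a fixed $R$, a contradiction.

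Otherwise $\sin\theta_i$ is bounded below, and the number of reflections is bounded. A subsequence of the $\gamma_i$ converges to a broken geodesic $\gamma$ as in Proposition 1. The matrices transporting $(y,y')$ converge as well. The limiting projective map sends $\chi=\infty$ to a finite value. Hence, for some fixed $R$, this map and all nearby ones send $\{|\chi|\ge R\}$ into $\{|\chi|<R\}$. This is again a contradiction. $\square$

Fix $\varepsilon$ so small that $\kappa<-R$ on all dispersing walls. This also holds for nearby metrics. Mark all reflections in dispersing walls, with $g=k$ and $\iota=-1$. Then
$$W(v)=[-\infty,k]\subset[-\infty,-R].$$

A beam in this cone ends its passage with $-\infty<\chi_-<R$. This follows from Lemma 4 if the passage meets $\Gamma$, and from (F1) if it does not. At the next reflection $k<-R$, so
$$-\infty<\chi_+<R+2k<k.$$
Thus almost every marked point is strictly B-unstable, and Theorem 1 completes the proof. $\square$

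## 5. Applications and examples

Theorem 1 and Lemma 3 also apply to tables that need not have any dispersing wall. In this section a *link* is a piece of trajectory between consecutive reflections in non-flat walls, other than a chord of a focusing wall.

### 5.1 Absolutely focusing arcs on surfaces of constant curvature

Let $M$ be $\mathbf R^2$, $\mathbf S^2$ or $\mathbf H^2$. Write $\operatorname{ct}t$ for $1/t$, $\cot t$ or $\coth t$, respectively. Put $\omega=1$ on $\mathbf H^2$ and $\omega=0$ otherwise. The radius of curvature $r$ is defined by $|\kappa|=\operatorname{ct}r$. An *oval* is a smooth closed curve with $\kappa>0$ that bounds a convex domain.

**Definition 2.** A compact arc $\Gamma$ of an oval is *absolutely focusing* if no trajectory keeps reflecting in $\Gamma$ forever, and every series has the following property. The beam arriving with $\chi=-\omega$ focuses strictly between any two consecutive reflections, and it leaves with $\omega<\chi<\infty$.

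This is the focusing condition of [Bu, Do]. On $\mathbf H^2$ a horocyclic beam takes the place of the parallel one.

**Theorem 3.** *Each absolutely focusing arc $\Gamma$ has a finite focal length $\rho(\Gamma)$, less than $\pi/2$ on $\mathbf S^2$, such that the following hold.*

*a) Let the walls of $Q$ be absolutely focusing, dispersing or flat, and let almost every orbit meet a non-flat wall. Suppose that the length $s$ of every link satisfies*
$$s>\rho_1+\rho_2,\qquad\text{and on }\mathbf S^2\text{ also}\quad s<\pi-r_1-r_2.$$
*At a focusing end of the link, $\rho_i$ is the focal length and $r_i=0$. At a dispersing end, $\rho_i=0$ and, on $\mathbf S^2$, $r_i$ is the radius of curvature. Then the billiard in $Q$ is hyperbolic.*

*b) Every sufficiently short piece of a compact arc with $\kappa>\omega$ is absolutely focusing. Its largest radius of curvature can be taken as its focal length.*

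*Proof.* We first find $\alpha>\omega$ such that
$$\text{every series on }\Gamma\text{ maps }[-\alpha,+\infty]\text{ into }[\alpha,+\infty]. \tag{5.1}$$
Consider the beam arriving with $\chi=-\alpha$, where $\omega<\alpha\le\omega+1$. We claim that, for $\alpha$ close to $\omega$, it focuses inside each chord between reflections and leaves with $\alpha<\chi<\infty$.

If $\sin\theta$ at the first reflection is below a suitable constant, this follows from Lemma 3b and (F2). Among the remaining initial vectors, those that give at least $n$ reflections form a compact set. These sets decrease with $n$ and have empty intersection, so $n$ is bounded. For these series the claim follows from Definition 2 by compactness.

A beam focuses inside a chord of length $s$ exactly when it starts with $\operatorname{ct}s<\chi<\infty$. By (2.1), the flight maps $(\operatorname{ct}s,+\infty]$ increasingly onto $(-\infty,-\operatorname{ct}s]$. A reflection is also an increasing map. So a beam arriving with $\chi\ge-\alpha$ stays above the beam just considered at every reflection. This proves (5.1). Define $\rho(\Gamma)$ by $\operatorname{ct}\rho=\alpha$.

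a) Mark the last reflection of each maximal series on a focusing wall, with cone $[\alpha,+\infty]$. Mark each reflection in a dispersing wall, with cone $[-\infty,k]$. Flat walls do not change $\chi$.

On $\mathbf R^2$ and $\mathbf H^2$, a beam in the initial cone has $\chi\in[-\infty,0]$ at time $\rho_1$. It therefore ends the link with $-\operatorname{ct}\rho_2<\chi\le0$. On $\mathbf S^2$, it focuses at some time $t\in[-r_1,\rho_1]$ and ends the link with
$$\chi=-\cot(s-t)\in(-\cot\rho_2,\ \cot r_2).$$
Here $\operatorname{ct}0=+\infty$. In each case the beam enters the interior of the next cone. This follows from (5.1) at a focusing end and from (2.1) at a dispersing end. Theorem 1 applies.

b) A short piece lies on an oval $C^2$-close to one of its osculating circles. Put $\alpha=\min\kappa$ on the piece. A single reflection sends $-\alpha$ to $2k-\alpha\ge\alpha$, and it sends $-\omega$ to $2k-\omega>\omega$. A series of two or more reflections on a short piece has small angles. It is finite by Lemma 2, and Lemma 3b applies to both beams. Definition 2 and (5.1) follow as above. $\square$

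Part b) places no condition on $(\kappa^{-1})''$. On $\mathbf H^2$, a perpendicular reflection shows that $\kappa>1$ is necessary for absolute focusing. Arcs that violate this inequality are nevertheless covered by Theorem 2.

### 5.2 Convex hyperbolic tables on an arbitrary surface

**Theorem 4.** *Every nonempty open subset of a smooth Riemannian surface contains a geodesically convex hyperbolic table, bounded by two geodesic segments and one focusing arc.*

*Proof.* In the Euclidean plane take an isosceles triangle with apex at the origin, apex angle $\pi/N$ and base $\sqrt3$. Replace the base by an arc $\Gamma$ of a unit circle, of length $2\pi/3$, bulging outward. All interior angles of the resulting table $Q$ are less than $\pi$.

Carry $Q$ to the surface by $x\mapsto\exp_o(\tau x)$, and rescale the metric by $\tau^{-2}$. As $\tau\to0$, the induced metric on $Q$ tends to the Euclidean one in $C^\infty$. The straight sides are geodesics, and the table is convex for small $\tau$.

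By Gauss's lemma, the reflection law in the straight sides is exactly the Euclidean one. Unfolding $Q$ about these sides gives a regular $2N$-gon with a cap on each side. A link unfolds to a $C^1$ curve whose Euclidean curvature tends to zero with $\tau$, uniformly over all links. In particular, for fixed $N$ and small $\tau$ the links have bounded length.

We claim that, for some $N$ and all small $\tau$, every link has Euclidean length greater than $3$. Otherwise there are links of length at most $3$, with $N\to\infty$ and with curvature tending to zero. Rotate the picture so that the base of the initial cap is horizontal.

Such a link crosses a radius of the polygon, so it enters and leaves the polygon. The nearby sides of the polygon have slopes $o(1)$. Hence the whole link has slope $o(1)$ and stays within $o(1)$ of the horizontal base line. Say it moves to the right. The caps meet their bases at the angle $\pi/3$, so the link can leave a cap only near its left end and can reach a cap only near its right end. The two caps are different. The length is therefore at least $2\sqrt3-o(1)>3$, a contradiction.

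Fix such an $N$. In the Euclidean plane, a flight of length at least $3$ maps $[1,+\infty]$ into $[-1/2,0]$. The Gaussian curvature tends to zero with $\tau$, and the links have bounded length. So for small $\tau$ every link maps $[1,+\infty]$ into $[-2/3,2/3]$.

On the Euclidean unit circle, a beam arriving with $|\chi|\le2/3$ leaves the first reflection with $\chi\in(1/\sin\theta,\infty)$. Since the chords have length $2\sin\theta$, by (2.1) each further reflection leaves it in this interval. Thus every series maps $[-2/3,2/3]$ into $(1,\infty)$.

This remains true for small $\tau$. For grazing series it follows from Lemma 3b, which is uniform in the metric. The other series have a bounded number of reflections, because $\Gamma$ is shorter than a semicircle, and for them it follows by compactness.

Mark the last reflection of each maximal series, with cone $[1,+\infty]$. Almost every orbit meets the marked set, and almost every marked point is strictly B-unstable. Theorem 1 applies. $\square$

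## Appendix: the billiard map near a focusing arc

We prove Lemma 1, following Lazutkin [La].

Consider the geodesic leaving $\tilde\Gamma$ at the point $l$ and at a small angle $\theta$. By (3.1), the smooth function $z(t)/t$ equals $\theta-\kappa t/2$ up to terms of second order in $(t,\theta)$. By the implicit function theorem, the length of the chord is a smooth function $w\theta+O(\theta^2)$, where $w=2/\kappa(l)$. Hence the billiard map is smooth across $\theta=0$, and
$$l_1=l+w\theta+O(\theta^2),\qquad\theta_1=\theta+\beta(l)\theta^2+O(\theta^3).$$
Its Jacobian is $1+(w'+2\beta)\theta+O(\theta^2)$, while $\sin\theta_1/\sin\theta=1+\beta\theta+O(\theta^2)$. Invariance of $\sin\theta\,dl\,d\theta$ gives $\beta=-w'/3$.

Put $\xi=\int w^{-2/3}dl$ and $\tilde Y=w^{1/3}\theta$. The quadratic terms in the increment of $\tilde Y$ cancel, and for some smooth $G$,
$$\xi_1=\xi+\tilde Y+O(\tilde Y^2),\qquad \tilde Y_1=\tilde Y+G(\xi)\tilde Y^3+O(\tilde Y^4).$$
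Since $\tilde\Gamma$ is an arc, there is a function $q$ on it with $q'=-G$. Put
$$Y=\tilde Y+q(\xi)\tilde Y^2,\qquad m=\frac{\xi+\xi_1}{2},\qquad \ell=\xi_1-\xi.$$
Then $Y_1=Y+O(Y^4)$, $m_1=m+Y+O(Y^2)$ and $\ell=Y+O(Y^2)$. All the functions are smooth, so Taylor's formula gives (3.2).

A geodesic nearly tangent to $\tilde\Gamma$ is locally a graph $z=Z(\xi;m,Y)$, which is smooth in all variables for $Y$ of either sign. The function $Z$ vanishes on the two hypersurfaces $\xi-m=\pm\ell/2$. They meet transversally, so $Z$ is smoothly divisible by $\ell^2/4-(\xi-m)^2$. By (3.1), the quotient $P$ is positive at $Y=0$, $\xi=m$, and hence also nearby. This proves (3.3).

Each step of the construction depends continuously on the metric in the $C^\infty$ topology. $\square$
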